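\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cW}{\mathcal W}
\newcommand{\sE}{\mathsf E}
\newcommand{\KP}{\mathrm{KP}}
\newcommand{\jx}{\langle x\rangle}

\title{Sharp decay and scattering for gravity water waves linearized about line solitary waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

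\begin{document}

\begin{abstract}
We study the three-dimensional gravity water waves system in finite depth, linearized about a line solitary wave. For small waves, Rousset and Sun proved exponential decay modulo resonant modes in some exponentially weighted spaces, and spectral stability without weight. We remove the weight from the stability theorem. When the phase shift is measured through its transverse derivative, the linearized group is bounded in the energy space, and complete wave operators conjugate it to the flow about the flat surface. In the plain energy norm it grows exactly linearly. In weighted spaces we determine the whole range of weights and the optimal decay rate. The weighted theorem holds for waves of any amplitude. The unweighted one holds for every wave satisfying a spectral condition, which we verify for small waves.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

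This paper concerns three-dimensional linear perturbations of line solitary waves on an irrotational ideal fluid, under gravity and above a flat bottom. We take the depth at rest and the wave speed as units, and we move with the wave. The fluid occupies $\{-1<z<\zeta(t,x,y)\}$. The elevation $\zeta$ and the trace $\varphi$ of the velocity potential solve
\begin{equation}\label{ww}
\p_t\zeta=\p_x\zeta+G[\zeta]\varphi,\qquad
\p_t\varphi=\p_x\varphi-\frac{|\nabla\varphi|^2}2+\frac{(G[\zeta]\varphi+\nabla\varphi\cdot\nabla\zeta)^2}{2(1+|\nabla\zeta|^2)}-\gamma\zeta,
\end{equation}
where $G[\zeta]$ is the Dirichlet-Neumann operator and $\gamma^{-1/2}$ is the Froude number.

The energy-momentum functional of a solitary gravity wave is strongly indefinite. The known stability results therefore study the linearized equation directly, in the exponentially weighted spaces that Pego and Weinstein \cite{PW} used for KdV. Let $\gamma=1-\ep^2$ with $\ep$ small. For perturbations independent of $y$, Pego and Sun \cite{PS} proved decay at the rate $\hat a\ep^3/6$, modulo two neutral modes, for the weights $e^{\hat a\ep x}$ with $0<\hat a\le1/2$. Transverse stability was first understood for models, namely KP-II \cite{APS,M2,M3} and the Benney-Luke equation \cite{MS}.

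For \eqref{ww} itself, Rousset and Sun \cite{RS} constructed a curve of resonant modes. On a complementary subspace they proved resolvent bounds and decay at a rate $\beta_0\ep^3$, for $0<\hat a<\sqrt3/4$ and some unspecified $\beta_0>0$. They deduced that the spectrum in the unweighted space is purely imaginary. This is the closest earlier work and, to our knowledge, the best published result on the problem. The same authors have since treated the Euler-Poisson system \cite{RS2}. Stability cannot be expected for all waves. It fails under strong surface tension \cite{RT}, and steep gravity waves are subject to the instabilities studied in \cite{Lin,KT}.

Three questions remain after \cite{RS}. First, a weighted norm does not see what happens behind the wave, and the location of the spectrum does not bound the group in the energy space. Second, the weights and the rate are not optimal. Third, the smallness of the wave is used throughout, even at high frequencies. We address these three points.

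\subsection{Line solitary waves}
By a \emph{solitary wave} we mean a stationary solution $(\zeta_c,\varphi_c)(x)$ of \eqref{ww} with the following properties. We have $0<\gamma<1$, the elevation $\zeta_c>-1$ is even and not identically zero, and $\varphi_c$ is odd. The functions $\zeta_c,\varphi_c'$ and all their derivatives decay at a common exponential rate. Finally,
\[
d_c:=\frac{1-\varphi_c'}{1+(\zeta_c')^2}>0,\qquad w_c:=\gamma+d_c(d_c\zeta_c')'>0 .
\]
These two inequalities are the absence of stagnation and the Taylor sign condition. No smallness is assumed. For the existence and the symmetry of waves of finite amplitude, see \cite{AT,CS}. Small waves are given by the following result, which we use in the form of \cite[Theorem 1.1]{RS}; see also \cite{PS}.

\begin{thm}[Beale \cite{Be}]\label{beale}
For $\gamma=1-\ep^2$ and $\ep>0$ small there is a solitary wave with $\zeta_c(x)=\ep^2\Theta_\ep(\ep x)$ and $\varphi_c'(x)=\ep^2\widetilde\Theta_\ep(\ep x)$. The profiles and their derivatives decay exponentially, uniformly in $\ep$. As $\ep\to0$, both profiles converge uniformly to $\Psi(x)=\sech^2(\sqrt3x/2)$.
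\end{thm}

\subsection{Linearization about line solitary waves and main results}
In terms of the variation $\zeta$ of the elevation and the trace $\phi$ of the variation of the potential, the linearized system is \cite{PS,RS}
\begin{equation}\label{lin}
\p_tV=LV,\qquad V=\begin{pmatrix}\zeta\\ \phi\end{pmatrix},\qquad
L=\begin{pmatrix}\p_x(d_c\,\cdot)&G[\zeta_c]\\-w_c&d_c\p_x\end{pmatrix}.
\end{equation}
We write $L^0$ for the flat operator, in which $\zeta_c=0$, $d_c=1$ and $w_c=\gamma$. Translation invariance gives the stationary solution $V_0(x)=(\zeta_c',1-d_c)$.

For $0\le a<\pi/2$, let $X_a$ be the completion of $C_c^\infty(\R^2)^2$ for the norm
\[
\|V\|_{X_a}^2=\|e^{ax}\zeta\|_{L^2}^2+\|e^{ax}\nabla\phi\|_{H^{-1/2}}^2 .
\]
Thus $X_0$ is the energy space, and for small $a>0$ we recover the space of \cite{RS} with a uniformly equivalent norm. The Fourier transform in $y$ turns $L$ into a family $L(\eta)$ acting on $Y_a=e^{-ax}(L^2\times H^{1/2})(\R)$. We define $e^{tL}$ as the direct integral of the groups $e^{tL(\eta)}$.

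The decay rate will be
\begin{equation}\label{rate}
\beta_*(a)=a-\sqrt{\gamma a\tan a}.
\end{equation}
This function is strictly concave. It is positive exactly on $(0,a_*)$, where $\gamma\tan a_*=a_*$, and we denote its maximum point by $a_0$.

A \emph{mode} of $L(\eta)$ is an eigenvalue $\la$ in $Y_{a_0}$ with $\Re\la>-\beta_*(a_0)$. We shall see that the spectrum in $Y_a$ coincides with the set of modes in the half-plane $\Re\la>-\beta_*(a)$. A bounded projection $\mathbb P$ of $X_a$ is \emph{modal} if it commutes with $e^{tL}$ and acts at each transverse frequency by a projection $P_\eta$ of finite rank, with $P_\eta=0$ for large $|\eta|$.

\begin{thm}[Arbitrary amplitude]\label{thmA}
Consider any solitary wave and let $0<a<\pi/2$.
\begin{enumerate}
\item For every $\beta<\beta_*(a)$ there is a modal projection $\mathbb P$ such that
\[
\|e^{tL}(1-\mathbb P)\|_{B(X_a)}\le Ce^{-\beta t},\qquad t\ge0 .
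\]
The same holds with $\beta=\beta_*(a)$, except for a set of values of $a$ whose only possible accumulation point in $(0,\pi/2)$ is $a_0$.
\item Every modal projection satisfies $\|e^{tL}(1-\mathbb P)\|_{B(X_a)}\ge e^{-\beta_*(a)t}$ for $t\geq0$.
\end{enumerate}
In particular, exponential decay modulo modes holds if and only if $a<a_*$.
\end{thm}

We say that a solitary wave satisfies condition (S) if the following two properties hold.
\begin{itemize}
\item[(S1)] For $\eta\in\R$, there is no mode with $\Re\la\ge0$, except $\la=0$ at $\eta=0$.
\item[(S2)] The mode $0$ of $L(0)$ has geometric multiplicity one and algebraic multiplicity two. For small $\eta$ it splits into two modes $\la(\pm\eta)$, where $\la(\eta)=i\la_1\eta-\la_2\eta^2+O(\eta^3)$ and $\la_1,\la_2>0$.
\end{itemize}
As in \cite{RS}, we set $\mathbb Q(\eta_0)=1-\mathbb P(\eta_0)$, where $\mathbb P(\eta_0)$ is the spectral projection on the resonant modes $\la(\pm\eta)$, $|\eta|\le\eta_0$. For $\gamma=1-\ep^2$ one has
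\[
a_*\sim\sqrt3\,\ep,\qquad a_0\sim\ep,\qquad \beta_*(\hat a\ep)=\hat\beta_*(\hat a)\ep^3+O(\ep^5),\qquad \hat\beta_*(\hat a):=\frac{\hat a}2-\frac{\hat a^3}6\le\frac13 .
\]

\begin{thm}[Small amplitude]\label{thmB}
Consider the waves of Theorem \ref{beale}.
\begin{enumerate}
\item For $\ep$ small they satisfy \emph{(S)}, with $\la_1\sim\ep/\sqrt3$ and $\la_2\sim2/(3\sqrt3\,\ep)$.
\item Let $0<\hat a<\sqrt3$ and $0<\hat\beta<\hat\beta_*(\hat a)$. There are $\hat\eta_0,C>0$, independent of $\ep$, such that for $\ep$ small
\[
\|e^{tL}\mathbb Q(\ep^2\hat\eta_0)\|_{B(X_{\hat a\ep})}\le Ce^{-\hat\beta\ep^3t},\qquad t\ge0 .
\]
\item Let $0<\hat\beta<1/3$ and let $\ep$ be small, depending only on $\hat\beta$. For every $a\in(0,a_*)$ there are $\eta_0,C>0$ such that
\[
e^{-\beta_*(a)t}\le\|e^{tL}\mathbb Q(\eta_0)\|_{B(X_a)}\le Ce^{-\min\{\beta_*(a),\,\hat\beta\ep^3\}t},\qquad t\ge0 .
\]
\end{enumerate}
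\end{thm}

By the Laplace transform, (2) gives resolvent bounds of size $O(\ep^{-3})$. It extends the main theorem of \cite{RS}, which we do not use, to the optimal ranges of $\hat a$ and $\hat\beta$. In (3) the two exponents agree except in a window around $a_0$ of arbitrarily small relative width.

We now come to the unweighted space, which is the main point of the paper. Displacing the crest by $\sigma(y)$ should only cost the norm of $\sigma'$, as in Mizumachi's work on KP-II \cite{M3}. We therefore let $\dot X$ be the completion of $X_0$ for the norm
\[
\|V\|_{\dot X}^2=\inf_{\sigma\in H^1(\R)}\Big(\|V-\sigma(y)V_0(x)\|_{X_0}^2+\|\sigma'\|_{L^2}^2\Big).
\]

\begin{thm}[Stability and scattering in the energy space]\label{thmC}
Consider a solitary wave satisfying \emph{(S)}, for instance a wave of Theorem \ref{beale} with $\ep$ small.
\begin{enumerate}
\item The group is bounded on $\dot X$: $\ \sup_{t\in\R}\|e^{tL}\|_{B(\dot X)}<\infty$.
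\item There are isomorphisms $\cW_\pm:X_0\to\dot X$ such that $e^{tL}=\cW_\pm e^{tL^0}\cW_\pm^{-1}$ and
\[
\lim_{t\to\pm\infty}\|e^{tL}V-e^{tL^0}\cW_\pm^{-1}V\|_{\dot X}=0\qquad\text{for every }V\in\dot X .
\]
\item The phase shift cannot be omitted: $\ C^{-1}(1+|t|)\le\|e^{tL}\|_{B(X_0)}\le C(1+|t|)$.
\end{enumerate}
\end{thm}

Thus every solution of finite energy has the form $e^{tL^0}F+\sigma(t,y)V_0(x)+o(1)$ in $X_0$ as $t\to+\infty$, with $\|\p_y\sigma(t)\|_{L^2}\to0$. No localization or orthogonality condition is needed. At a fixed transverse frequency we obtain an equivalence.

\begin{thm}\label{thmD}
Consider any solitary wave and let $\eta\ne0$. The groups $e^{tL(\eta)}$ and $e^{tL^0(\eta)}$ are conjugate by an isomorphism of $Y_0$ if and only if $L(\eta)$ has no mode with $\Re\la\ge0$. This is the case for all sufficiently large $|\eta|$.
\end{thm}

\begin{rmk}
We verify (S) only for small waves. The asymptotic and numerical analysis of \cite{KT} indicates that it fails when the amplitude exceeds about $0.713$ times the depth, and we do not prove it up to that threshold. At $a=a_0$, Theorem \ref{thmB} gives the rate only up to $o(\ep^3)$. The constants may depend on the wave, except in Theorem \ref{thmB}(2). The nonlinear problem is not treated.
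\end{rmk}

\subsection{Outline of the proofs and main difficulties}
As in \cite{PS}, we flatten the fluid domain conformally. For fixed $(\la,\eta)$, the wave then becomes a relatively compact perturbation. High frequencies are handled by an exact energy identity in the fluid domain. A large bounded factor in the weight, in the spirit of \cite{Doi}, replaces the smallness of the wave.

For small waves, a single symbol inequality confines the modes to the KP-II scale. There we apply the Gohberg-Sigal theorem \cite{GS}, as \cite{PS} does for KdV, together with the known explicit KP-II modes \cite{APS,M2}.

In the energy space we split the solution into a free wave and an exponentially weighted part, an idea due to Mizumachi \cite{M1,M3}. We then use smoothing estimates of Kato's type \cite{Ka,KPV}. There are three difficulties.
\begin{itemize}
\item The resonant modes are damped only at the rate $\eta^2$, so direct estimates lose powers of $|\eta|$. We recover them from two cancellations, one in the forcing of these modes and one in the radiation that they emit.
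\item The energy controls $\nabla\phi$ but not $\phi$, and all bounds must be uniform as $\eta\to0$.
\item The comparison with the flat flow loses derivatives. We regain them by applying the energy identity to $L^2V$. A related use of high-frequency damping appears in \cite{RS2}.
\end{itemize}

\textbf{Organization of the paper.} Section \ref{s2} sets up the coordinates. Theorems \ref{thmA} and \ref{thmB} are proved in Sections \ref{s3} and \ref{s4}, and Theorems \ref{thmC} and \ref{thmD} in Section \ref{s5}. The appendices treat the Dirichlet-Neumann operator, the flat flow and the KP-II modes.

\section{The linearized system in conformal coordinates}\label{s2}

\subsection{Change of variables}
Let $\Phi_c(x,z)$ be the velocity potential of the wave. Let $f$ be the holomorphic function of $x+iz$ with real part $x-\Phi_c$ and with $\Im f=-1$ on the bottom. Then $\Im f=0$ on the surface, which is a streamline. The bounded harmonic function $\Re f'$ equals $d_c$ on the surface and satisfies the Neumann condition on the bottom, so $\Re f'\ge\inf d_c>0$. It follows that the level lines of $\Im f$ are graphs, along which $\Re f$ increases from $-\infty$ to $+\infty$. Hence $f$ maps the fluid domain conformally onto $\cS=\R\times(-1,0)$.

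On the surface, $f=\alpha(x):=x-\varphi_c(x)$ and $|f'|^2=d_c\alpha'$. We set
\[
\rho=|f'|^{-2}\circ f^{-1},\quad r=\rho(\cdot,0),\quad \nu=\frac1r,\quad b=r\,\frac{w_c}{d_c}\circ\alpha^{-1},\quad \cJ(\zeta,\phi)=(d_c\zeta,\phi)\circ\alpha^{-1}.
\]
From now on $(x,z)$ are the coordinates of $\cS$ and $V=(u,\phi)$ is the transformed unknown. Let $\Phi=\cE_\eta\phi$ solve
\[
-\Delta\Phi+\eta^2\rho\,\Phi=0\ \text{ in }\cS,\qquad \Phi|_{z=0}=\phi,\qquad \p_z\Phi|_{z=-1}=0,
\]
and let $N_\eta\phi=\p_z\Phi|_{z=0}$. The change of variables turns $d_c\p_x$ into $\nu\p_x$ and $d_cG[\zeta_c]$ into $\nu N_\eta$. Keeping the name $L$, we obtain
\begin{equation}\label{Lconf}
L(\eta)=\nu\begin{pmatrix}\p_x&N_\eta\\-b&\p_x\end{pmatrix},\qquad
L^0(\eta)=\begin{pmatrix}\p_x&N^0_\eta\\-\gamma&\p_x\end{pmatrix},
\end{equation}
where the superscript $0$ refers to $\rho=1$. The translation mode $V_0=(u_0,\phi_0)$ satisfies
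\begin{equation}\label{V0}
L(0)V_0=0,\qquad ru_0=(\zeta_c\circ\alpha^{-1})' .
\end{equation}
The function $\log\rho$ is the bounded harmonic extension of $\log r$ with the Neumann condition on the bottom. The corresponding Poisson kernel is positive, has mass one and decays exponentially. We can therefore fix $0<\kappa<\min(1,a_*)$ such that $\rho-1$, $b-\gamma$, $V_0$ and all their derivatives are $O(e^{-\kappa|x|})$, as are $\zeta_c$, $\varphi_c'$ and their derivatives.

\subsection{Functional setting}
All Sobolev norms carry the parameter $\eta$. On $\R$, the $H^s$ norm is defined by the multiplier $(1+\xi^2+\eta^2)^{s/2}$, and on $\cS$ a factor $\langle\eta\rangle$ counts as a derivative. A \emph{weight} is a smooth real function $\theta(x)$ with $\theta'\in C_b^\infty$ and $\sup|\theta'|<\pi/2$. The space $Y^s_\theta$ has the norm
\[
\|V\|_{s,\theta}^2=\|e^\theta u\|_{H^s}^2+\|e^\theta\phi\|_{H^{s+1/2}}^2 .
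\]
For $\theta=ax$ we write $Y_a^s$ and $\|V\|_{s,a}$, so that $Y_a=Y_a^0$. For a positive function $m(x)$ we set
\[
E_m(V)=\int_\R mb|u|^2+\int_\cS m\big(|\nabla\Phi|^2+\eta^2\rho|\Phi|^2\big),\qquad\Phi=\cE_\eta\phi,
\]
and we write $E_m(\cdot,\cdot)$ for the associated Hermitian form. The next lemma is proved in Appendix \ref{aA}.

\begin{lem}\label{ell}
Let $\theta$ be a weight. The following estimates are uniform in $\eta\in\R$, and the solutions do not depend on the choice of the weight.
\begin{enumerate}
\item[(a)] The problem $(-\Delta+\eta^2\rho)\Pi=\langle\eta\rangle F_0+\p_xF_1$, with $\Pi|_{z=0}=\p_z\Pi|_{z=-1}=0$, has a unique solution in $e^{-\theta}H^1(\cS)$, and $\|e^\theta\Pi\|_{H^1}\lesssim\|e^\theta(F_0,F_1)\|_{L^2}$.
\item[(b)] $\|e^\theta\cE_\eta\phi\|_{H^j(\cS)}\lesssim\|e^\theta\phi\|_{H^{j-1/2}}$ for integers $j\ge0$, and $\|e^\theta N_\eta\phi\|_{H^{s-1}}\lesssim\|e^\theta\phi\|_{H^s}$ for $s\ge1/2$.
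\item[(c)] $N_\eta=N_\eta^0+\eta^2K_\eta$, with $\|e^\theta K_\eta\phi\|_{L^2}\lesssim\|\rho-1\|_\infty\|e^\theta\phi\|_{L^2}$. For $s\ge0$ and every weight $\tilde\theta\le\theta+\kappa\jx$, we have $\|e^{\tilde\theta}K_\eta\phi\|_{H^s}\lesssim\|e^\theta\phi\|_{H^s}$. The operators $K_\eta$ and $N_\eta-N_0$ are holomorphic functions of $\eta^2$ near $[0,\infty)$, with values in $B(e^{-\theta}H^s)$.
\item[(d)] For $m=e^{2ax}$, locally uniformly in $a\in[0,\pi/2)$,
\[
E_m(V)\approx\|e^{ax}u\|_{L^2}^2+\|e^{ax}(\phi_x,\eta\phi)\|_{H^{-1/2}}^2,\qquad \|e^{ax}N_\eta\phi\|_{H^{-1/2}}^2\lesssim E_m(V),
\]
and $\cJ$ is an isomorphism of $X_a$. Moreover, $E_{e^{2\theta}}(V)\approx\|V\|_{0,\theta}^2$ if $|\eta|\ge1$, or if $\theta=ax$ with $a>0$ fixed.
\end{enumerate}
\end{lem}

In particular, $L:Y_\theta^s\to Y_\theta^{s-1}$ is bounded for $s\ge0$, uniformly in $\eta$. The off-diagonal part of $L$ loses only half a derivative. For bounded $\eta$ we therefore have elliptic regularity:
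\begin{equation}\label{graph}
\|V\|_{j+1,\theta}\approx\|LV\|_{j,\theta}+\|V\|_{0,\theta},\qquad j=0,1,\dots
\end{equation}
We compare $L$ with $L^0$ in two ways:
\begin{gather}
r(\la-L)=\la-L^0+B,\qquad B=\begin{pmatrix}\la(r-1)&-\eta^2K_\eta\\ b-\gamma&\la(r-1)\end{pmatrix},\label{B}\\
M:=L-L^0=(\nu-1)L^0+\nu\begin{pmatrix}0&\eta^2K_\eta\\ \gamma-b&0\end{pmatrix}.\label{M}
\end{gather}
The operator $B:Y_a^1\to Y_a$ is compact, because it gains decay and loses at most half a derivative. For bounded $\eta$ and $s\geq0$,
\begin{equation}\label{Mloc}
\|MV\|_{s,\tilde\theta}\lesssim\|V\|_{s+1,\theta}\qquad\text{if }\tilde\theta\le\theta+\kappa\jx .
\end{equation}

\subsection{The flat flow}
Let $T(Z)=\tanh\sqrt Z/\sqrt Z$, $k=\xi+ia$ and $n=(|k|^2+\eta^2)^{1/2}$. In the space with weight $e^{ax}$, the symbol of $N_\eta^0$ is $g=(k^2+\eta^2)T(k^2+\eta^2)$. The symbol of $L^0$ has the eigenvalues
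\[
\la_\pm^0(\xi,\eta)=ik\pm\sqrt{-\gamma g},\qquad \Re\sqrt{-\gamma g}\ge0 .
\]
The next two lemmas are proved in Appendix \ref{aB}.

\begin{lem}\label{sym}
Let $\beta_*(a,\eta)=a-a\sqrt{\gamma T(\eta^2-a^2)}$. For $0<a<\pi/2$,
\begin{equation}\label{symb}
\Re\la_-^0\le-a\le\Re\la_+^0\le-a+a\frac{|k|}n\sqrt{\gamma T(\xi^2+\eta^2-a^2)}\le-\beta_*(a,\eta).
\end{equation}
On $(-\pi^2/4,\infty)$ we have $T>0$ and $T'<0$. The function $\beta_*(a,\eta)$ is strictly concave in $a$ and strictly increasing in $|\eta|$, and $\beta_*(a,0)=\beta_*(a)=-\la^0_+(0,0)$. For $a=0$ and $\eta\ne0$, the frequencies $\omega_\pm=\xi\pm\sqrt{\gamma g}$ satisfy $\p_\xi\omega_\pm\ge1-\sqrt\gamma$.
\end{lem}

\begin{lem}\label{smooth}
Let $\mu$ be a $C^1$ function on an interval $I$, with $\Re\mu\ge0$ and $|\Im\mu'|\ge c>0$. Let $S(t)=\mathbf 1_I(D_x)e^{-t\mu(D_x)}$, let $\chi$ be a Schwartz function and let $s\ge0$. Then
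\[
\|\chi S(t)F\|_{L^2(\R_+;H^s)}\lesssim\|F\|_{H^s},\qquad
\sup_{t\ge0}\Big\|\int_0^tS(t-t')\chi H(t')\,dt'\Big\|_{H^s}\lesssim\|H\|_{L^2(\R_+;H^s)},
\]
with constants depending only on $c$, $\chi$ and $s$.
\end{lem}

For bounded $\eta$ we have $|g|\approx|\xi|$ at infinity. Hence $\la-L^0:Y_a^1\to Y_a$ is an isomorphism when $\Re\la>-\beta_*(a,\eta)$, and also when $-\Re\la$ is large. In both cases, $\la-L$ is Fredholm of index zero by \eqref{B}.

\section{Decay in weighted spaces for waves of arbitrary amplitude}\label{s3}

\subsection{Damping of high frequencies}
Let $p=e^{-\kappa\jx}$ and $\theta_\pm=\pm\kappa\jx/2$. We abbreviate $Y^s_{\theta_\pm}$ to $Y^s_\pm$, with norm $\|\cdot\|_{s,\pm}$.

\begin{prop}\label{damp}
Let $0<a<\pi/2$ and $\beta<a$. There is a function $m\approx e^{2ax}$ such that, for all $\eta$ and $V\in Y_a^1$,
\begin{equation}\label{garding}
\Re E_m(LV,V)\le-\beta E_m(V)+C\|V\|_{-1,a}^2 .
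\end{equation}
There is also a function $m\approx1$ such that, for all $\eta$ and $V\in Y_0^1$,
\begin{equation}\label{virial}
\Re E_m(LV,V)\le-E_p(V)+C\|V\|_{-1,-}^2 .
\end{equation}
\end{prop}

\begin{proof}
The extension of the second component of $LV$ is $\nu\Phi_x+\Pi$, where
\[
\Pi=\Pi_1-\cE_\eta(\nu bu),\qquad \Pi_1=\cE_\eta(\nu\phi_x)-\nu\Phi_x .
\]
Green's formula gives
\[
\int_\cS m(\nabla\Pi\cdot\nabla\bar\Phi+\eta^2\rho\,\Pi\bar\Phi)=-\int_\R m\nu bu\,\overline{N_\eta\phi}-\int_\cS m'\Pi\bar\Phi_x .
\]
In real part, the boundary term cancels the term $\int m\nu b\,N_\eta\phi\,\bar u$ coming from the first component. Integrating the transport terms by parts, we find
\begin{equation}\label{id}
2\Re E_m(LV,V)=-E_{\nu m'}(V)+\mathcal R-2\Re\int_\cS m'\Pi\bar\Phi_x,
\end{equation}
where
\[
\mathcal R=-\int_\R m(\nu b)'|u|^2+\int_\cS m\big\{\nu'(|\Phi_x|^2-|\Phi_z|^2)-\eta^2(\nu\rho)_x|\Phi|^2\big\}.
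\]
Thus $|\mathcal R|\le C_0E_{pm}(V)$, with $C_0$ independent of $m$.

The function $\Pi_1$ satisfies the boundary conditions of Lemma \ref{ell}(a), with the source $2(\nu'\Phi_x)_x-\nu''\Phi_x+\eta^2\nu\rho_x\Phi$. Therefore
\begin{equation}\label{Pi1}
\|e^\theta\Pi_1\|_{H^1}\lesssim\big(\|\nu'\|_{W^{1,\infty}}+\|\rho_x\|_\infty\big)E_{e^{2\theta}}(V)^{1/2}.
\end{equation}
Assume that $|m'|+|m''|\lesssim e^{2\theta}$. In the term containing $\Pi_1$ we move $\p_x$ off $\Phi$. Lemma \ref{ell}(b) with $j=0$ and interpolation then give, for every $\delta>0$,
\begin{equation}\label{flux}
\Big|\int_\cS m'\Pi\bar\Phi_x\Big|\le C\|e^\theta(u,\phi)\|_{H^{-1/2}}E_{e^{2\theta}}(V)^{1/2}\le\delta E_{e^{2\theta}}(V)+C_\delta\|V\|_{-1,\theta}^2 .
\end{equation}
Now take $m=\exp(2ax+A\int_{-\infty}^xp)$. For $A$ large, $\nu m'\ge2am+(C_0+3)pm$. Estimate \eqref{garding} follows from \eqref{id} and \eqref{flux} with $\theta=ax$. Estimate \eqref{virial} follows with $a=0$ and $\theta=\theta_-$.
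\end{proof}

The same formulas give $|\Re E_m(LV,V)|\lesssim E_m(V)$ for $m=e^{2ax}$. For real $\la$ with $|\la|$ large, $\la-L$ is then injective, hence bijective. By the Lumer-Phillips theorem, $L(\eta)$ with domain $Y_a^1$ generates a group on $Y_a$. In the norm $E_m^{1/2}$ it is bounded by $e^{\omega_0|t|}$, uniformly in $\eta$. This includes the case $a=0$, $\eta\ne0$.

\subsection{Location of the spectrum}
Let $\Sigma$ be the set of pairs $(\la,\eta)$ such that $\la$ is a mode of $L(\eta)$.

\begin{lem}\label{spec}
\begin{enumerate}
\item In the half-plane $\Re\la>-\beta_*(a,\eta)$, the spectrum of $L(\eta)$ in $Y_a$ consists of isolated eigenvalues of finite multiplicity. For two values of $a$, the eigenvalues and generalized eigenspaces in the common half-plane coincide. The resolvents, Riesz projections and groups agree on the intersection of the two spaces.
\item Let $a>0$ and $\beta<\beta_*(a)$. There is $R$ such that the resolvent is uniformly bounded on $Y_a$ for $\Re\la\ge-\beta$ and $|\la|+|\eta|\ge R$. In particular, $\Sigma\cap\{\Re\la\ge-\beta\}$ is compact.
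\end{enumerate}
\end{lem}

\begin{proof}
The first assertion is the analytic Fredholm theorem. Let $I$ be the interval between the two values of $a$, and let $\la$ lie in the common half-plane. By concavity, the symbol of $(\la-L^0)^{-1}$ is holomorphic in the strip $\Im k\in I$, with uniform bounds. Hence the flat resolvents agree on $I$.

Suppose that $V\in Y_a^1$ for one $a\in I$, and that $F=(\la-L)V$ lies in $Y_{a'}$ for all $a'\in I$. Then $V=(\la-L^0)^{-1}(F+MV)$. By \eqref{Mloc}, $V\in Y^1_{a'}$ for $a'\in I$ with $|a'-a|\le\kappa$, and by iteration for all $a'\in I$. This applies to Jordan chains and to resolvents, and proves (1).

For (2), let $(\la-L)V=F$. Estimate \eqref{garding}, with a rate in $(\beta,a)$, gives $\|V\|_{0,a}\lesssim\|F\|_{0,a}+\|V\|_{-1,a}$. The equation and the definition of the norms give $(|\la|+|\eta|)\|V\|_{-1,a}\lesssim\|V\|_{0,a}+\|F\|_{0,a}$. We conclude since the index is zero.
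\end{proof}

\subsection{Semigroup estimates}
We use the Gearhart-Pr\"uss theorem \cite{Pr} in the following form. Suppose that a semigroup on a Hilbert space satisfies $\|e^{tA}\|\le C_0e^{\omega_0t}$, and that $\|(\la-A)^{-1}\|\le C_1$ for $\Re\la\ge-\beta$. Then $\|e^{tA}\|\le Ce^{-\beta't}$ for some $\beta'>\beta$. The constants are uniform over a family with common $C_0,C_1,\omega_0$, as one sees by taking a direct sum.

\begin{prop}\label{decay}
Let $0<a<\pi/2$, $\beta\le\beta_*(a)$ and $\beta<\beta_*(a_0)$. Let $J$ be a compact interval. Let $\Sigma'$ be a compact and relatively open subset of $\Sigma\cap(\mathbb C\times J)$ which contains all its points with $\Re\la\ge-\beta$. Assume that $\Re\la>-\beta_*(a,\eta)$ on $\Sigma'$. Let $P_\eta$ be the associated Riesz projection and $Q_\eta=1-P_\eta$. Then
\[
\|e^{tL(\eta)}Q_\eta\|_{B(Y_a)}\le Ce^{-\beta t},\qquad t\ge0,\ \eta\in J .
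\]
If $\beta<\beta_*(a)$, this holds with a rate $\beta'>\beta$. The same bounds hold in $Y_a^1$ and $Y_a^2$.
\end{prop}

\begin{proof}
The last assertion follows from \eqref{graph}. The assumptions on $\Sigma'$ make $P_\eta$ norm continuous in $\eta$.

\emph{The case $\beta<\beta_*(a)$.} For $\omega$ large and $\Re\la\ge-\beta$, the operator $\la-L+\omega P_\eta$ is invertible. Its inverse is continuous in $(\la,\eta)$ and equals the resolvent of $L$ on $Q_\eta Y_a$. With Lemma \ref{spec}(2), this gives the uniform bound required by the Gearhart-Pr\"uss theorem.

\emph{The case $\beta=\beta_*(a)$.} Here $a\ne a_0$, so $\beta_*'(a)\ne0$. Choose $0<\tau\le\kappa/2$ so small that $a\pm\tau\in(0,\pi/2)$ and $\Re\la>-\beta_*(a\pm\tau,\eta)$ on $\Sigma'$. We may also assume that $\beta_*(a')>\beta$ for one $a'\in\{a\pm\tau\}$. Set $\vartheta_\pm=ax\pm\tau\jx$ and $S(t)=e^{\beta t}e^{tL^0}$. We claim that $S(t)$ is bounded on $Y_a$ and that
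\begin{equation}\label{wsm}
\|S(t)F\|_{L^2(\R_+;Y^2_{\vartheta_-})}\lesssim\|F\|_{2,a},\qquad
\Big\|\int_0^tS(t-t')H(t')\,dt'\Big\|_{0,a}\lesssim\|H\|_{L^2(\R_+;Y^0_{\vartheta_+})}.
\end{equation}
Indeed, with $\varpi^2=\gamma g$, the symbol of $e^{tL^0}$ is
\[
e^{ikt}\begin{pmatrix}\cos\varpi t&g\varpi^{-1}\sin\varpi t\\-\gamma\varpi^{-1}\sin\varpi t&\cos\varpi t\end{pmatrix}.
\]
When the second component carries the factor $\langle\xi\rangle^{1/2}$, its norm is $O((1+t)e^{t\Re\la_+^0})$. By \eqref{symb}, the symbol of $S(t)$ decays exponentially, uniformly outside any neighborhood of $(\xi,\eta)=0$. Near that point the two eigenvalues are distinct, and the part corresponding to $\la_-^0$ also decays exponentially. What remains is a bounded matrix times $e^{-t\mu}$, with $\mu=-\beta-\la_+^0$ and $\Re\mu\ge0$. Since $\la_+^0(\xi,0)=-\beta_*(a-i\xi)$, we have $\p_\xi\Im\mu(0,0)=-\beta_*'(a)\ne0$. Lemma \ref{smooth} now proves the claim.

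Let $F\in Q_\eta Y_a^2$ and $V=e^{tL}F$. Then
\[
V(t)=Q_\eta e^{tL^0}F+\int_0^te^{(t-t')L}Q_\eta Me^{t'L^0}F\,dt' .
\]
By Lemma \ref{spec}, $Q_\eta$ is bounded on $Y^1_{\vartheta_-}=Y^1_{a-\tau}+Y^1_{a+\tau}$. We estimate the integral in $Y^1_{a'}$, using \eqref{wsm}, \eqref{Mloc}, the first case and Young's inequality. This gives
\[
\|e^{\beta t}V\|_{L^2(\R_+;Y^1_{\vartheta_-})}\lesssim\|F\|_{2,a}.
\]
Duhamel's formula for $(\p_t-L^0)V=MV$ and \eqref{wsm} then yield $\|V(t)\|_{0,a}\lesssim e^{-\beta t}\|F\|_{2,a}$.

To remove the loss of derivatives, we apply \eqref{garding} with a rate in $(\beta,a)$, first to the solution $LV$ and then to $L^2V$. Its integrated form extends to these solutions by density. Since $\|L^jV\|_{-1,a}\lesssim\|V\|_{j-1,a}$, we get $\|V(t)\|_{j,a}\lesssim e^{-\beta t}\|F\|_{2,a}$ for $j=1$ and then for $j=2$. Conjugating by $(\omega-L)^2$, with $\omega>\omega_0$, gives the bound in $Y_a$.
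\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
For $|\eta|\ge R$ with $R$ large, the last term of \eqref{garding} can be absorbed. Since $\beta_*(a)<a$, we may take $P_\eta=0$ there.

The exceptional set consists of $a_0$ and of those $a$ for which $L(0)$ has a mode with real part $-\beta_*(a)$. By Lemma \ref{spec} and strict concavity, it can accumulate only at $a_0$. Let $\beta$ be as in (1) and let $|\eta_*|\le R$. The finitely many modes of $L(\eta_*)$ with $\Re\la\ge-\beta$ satisfy $\Re\la>-\beta_*(a,\eta_*)$. When $\beta=\beta_*(a)$, this follows from $\beta_*(a,\eta_*)>\beta_*(a)$ if $\eta_*\ne0$, and from the choice of the exceptional set if $\eta_*=0$. Surround these modes by small discs. For $\eta$ in a small interval $J$ around $\eta_*$, the modes in these discs form a set $\Sigma'$ as in Proposition \ref{decay}. A finite partition of $[-R,R]$ proves (1).

For (2), fix $\eta$ and let $\la=\la_+^0(0,\eta)$. Concentrating an eigenvector of the symbol at $\xi=0$ gives a normalized, weakly null sequence $V_j$ in $Y_a$, bounded in $Y_a^1$, with $(\la-L^0)V_j\to0$. Since $B$ and $P_\eta$ are compact, $(\la-L)V_j\to0$ and $P_\eta V_j\to0$. Hence $e^{t\la}$ belongs to the spectrum of $e^{tL(\eta)}(1-P_\eta)$. The norm on $X_a$ is the essential supremum of the norms of the fibers, and $\la_+^0(0,\eta)\to-\beta_*(a)$ as $\eta\to0$.
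\end{proof}

We record one identity for later use. Let
\begin{equation}\label{ell0}
\ell(V)=\int_\R r(\phi_0u-u_0\phi)=\int_\R\big(r\phi_0u+(\zeta_c\circ\alpha^{-1})\phi_x\big).
\end{equation}
Clearly $\ell(V_0)=0$. By \eqref{V0} and the symmetry of $N_0$,
\begin{equation}\label{ellL}
\ell(L(\eta)V)=\int_\R\phi_0\,(N_\eta-N_0)\phi,\qquad V\in Y^1_- .
\end{equation}
So if the kernel of $L(0)$ in $Y_{\kappa/2}$ is one-dimensional, its range is exactly $\ker\ell$.

\section{Spectral stability of small amplitude waves}\label{s4}

Fix $0<\hat a<\sqrt3$ and $0<\hat\beta<\hat\beta_*(\hat a)$. In this section $a=\hat a\ep$, $m=e^{2ax}$ and $\|V\|=E_m(V)^{1/2}$. For a scalar function we write $|F|_a=\|e^{ax}F\|_{L^2}$. Implicit constants are independent of $\ep$. This is the case in Lemma \ref{ell} for the estimates that we use, which involve only the weight $ax$ and bounds on the coefficients.

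By Theorem \ref{beale}, $\alpha(x)=x+O(\ep)$ and $1/(b\circ\alpha)=(1-3\varphi_c')/\gamma+O(\ep^4)$. More generally,
\begin{equation}\label{small}
\|(\rho-1,b-1)\|_\infty\lesssim\ep^2,\qquad\|\p_x(\rho,b)\|_{W^{1,\infty}}\lesssim\ep^3,\qquad
\ep^{-2}\Big(\frac1b-\frac1\gamma\Big)\Big(\frac\cdot\ep\Big)\to-3\Psi\ \text{ in }L^\infty .
\end{equation}
Let
\[
\Lambda_\KP(\hat\eta)=\frac{i\hat\eta}{\sqrt3}\sqrt{1+\frac{4i\hat\eta}3}.
\]
Its real part is even and tends to $-\infty$. It has a negative second derivative at $0$ and a negative derivative on $(0,\infty)$. Choose $\hat\eta_1>0$ with $-\hat\beta_*(\hat a)<\Re\Lambda_\KP(\hat\eta_1)<-\hat\beta$.

\begin{prop}\label{smallspec}
For $\ep$ small there are analytic functions $\Lambda_\ep$, converging to $\Lambda_\KP$ in $C^2([-\hat\eta_1,\hat\eta_1])$, with $\Lambda_\ep(0)=0$ and $\Lambda_\ep(-\hat\eta)=\overline{\Lambda_\ep(\hat\eta)}$, such that the following hold for $\la(\eta)=\ep^3\Lambda_\ep(\eta/\ep^2)$.
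\begin{enumerate}
\item The numbers $\la(\pm\eta)$ are simple modes for $0<|\eta|\le\ep^2\hat\eta_1$. The mode $0$ of $L(0)$ has the multiplicities required in \emph{(S2)}. There is no other mode with $\Re\la\ge-\hat\beta\ep^3$.
\item Let $\delta>0$ be fixed and $\ep$ small. If $\Re\la\ge-\hat\beta\ep^3$, then $\|(\la-L(\eta))^{-1}\|\le C_\delta\ep^{-3}$, unless $|\eta|\le\ep^2\hat\eta_1$ and $\la$ is within $\delta\ep^3$ of $\la(\eta)$ or $\la(-\eta)$.
\end{enumerate}
\end{prop}

The proof occupies the next three subsections. Let $(\la-L)V=F=(F_1,F_2)$ with $\Re\la\ge-\hat\beta\ep^3$. Since the index is zero, a priori estimates suffice for invertibility.

\subsection{High frequencies}
By \eqref{id}, \eqref{Pi1} and \eqref{small},
\[
\ep\|V\|\lesssim\|F\|+\ep\|e^{ax}u\|_{H^{-1/2}} .
\]
By interpolation, $H^{-1/2}$ can be replaced by $H^{-1}$. The first equation of the system and Lemma \ref{ell}(d) give $(|\la|+|\eta|)\|e^{ax}u\|_{H^{-1}}\lesssim\|V\|+\|F\|$. Hence $\|V\|\lesssim\ep^{-1}\|F\|$ for $|\la|+|\eta|\ge R$, with $R$ independent of $\ep$.

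\subsection{Intermediate frequencies}
Assume now that $|\la|+|\eta|\le R$. We eliminate $u$ by $bu=rF_2-(\la r-\p_x)\phi$ and obtain
\begin{equation}\label{pencil}
\cT\phi:=(\la r-\p_x)b^{-1}(\la r-\p_x)\phi+N_\eta\phi=(\la r-\p_x)(b^{-1}rF_2)-rF_1 .
\end{equation}
Let $h$ be the multiplier with symbol $(|\la|^2+n^2)^{1/2}\ge a$. We have $|F_2|_a\lesssim\ep^{-1}\|F\|$, so $|h^{-1}\cT\phi|_a\lesssim\ep^{-1}\|F\|$. Also $\|V\|\lesssim|h\phi|_a+|F_2|_a$. The bound $\|V\|\lesssim\ep^{-3}\|F\|$ therefore follows from
\begin{equation}\label{goal}
|h\phi|_a\lesssim\ep^{-2}|h^{-1}\cT\phi|_a .
\end{equation}
The flat operator $\cT^0$ has the symbol $\gamma^{-1}(\la-\la_+^0)(\la-\la_-^0)$. With $b_j=r^j/b-1/\gamma=O(\ep^2)$,
\begin{equation}\label{diff}
\cT-\cT^0=\p_xb_0\p_x-\la(b_1\p_x+\p_xb_1)+\la^2b_2+\eta^2K_\eta ,
\end{equation}
the products being compositions of operators. Thus $h^{-1}(\cT-\cT^0)h^{-1}=O(\ep^2)$. It follows that there is $c_0>0$ such that \eqref{goal} holds whenever
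\[
\mathfrak m(\xi):=\ep^2h^2/|\cT^0|\le c_0\qquad\text{for all }\xi .
\]

Let $C_1$ be large, depending on $R$. If $|\la|\ge C_1n$ or $n\ge C_1$, then $|\la-\la_\pm^0|\gtrsim h$, because $|g|\lesssim\min(n,n^2)$. In that case $\mathfrak m\lesssim\ep^2$.

Otherwise $h\approx n\lesssim1$ and $|g|\approx|k^2+\eta^2|$. Since $n^2\le|k^2+\eta^2|+2a^2$ and $|\la-ik|\geq a/2$,
\[
\max_\pm|\la-\la_\pm^0|\ge\max\big(|\la-ik|,|\gamma g|^{1/2}\big)\gtrsim n .
\]
Next we use \eqref{symb}, together with $|k|/n\le1-\eta^2/(2n^2)$ and $T'<0$. This gives
\[
\min_\pm|\la-\la_\pm^0|\ge\Re\la+\beta_*(a)+c\,\ep\Big(\xi^2+\eta^2+\frac{\eta^2}{n^2}\Big)\gtrsim\ep\Big(n^2+\frac{\eta^2}{n^2}\Big).
\]
Consequently,
\begin{equation}\label{mbound}
\mathfrak m\lesssim\frac{\ep^2n}{\min_\pm|\la-\la_\pm^0|}\lesssim\frac{\ep n}{n^2+\eta^2/n^2}\le\ep\min\big(n^{-1},|\eta|^{-1/2}\big).
\end{equation}

Suppose that $\mathfrak m(\xi)>c_0$ for some $\xi$, with $\ep$ small. Then $n\lesssim\ep$, $|\eta|\lesssim\ep^2$ and $\min_\pm|\la-\la_\pm^0|\lesssim\ep^3$. At such a point $\gamma g=k^2(1+O(\ep^2))$, so $\la_+^0=O(\ep^3)$, whereas $|\la-\la_-^0|\ge a/2$. Hence $|\la|\lesssim\ep^3$. We have proved \eqref{goal} unless $(\Lambda,\hat\eta)=(\la/\ep^3,\eta/\ep^2)$ lies in a fixed compact set.

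\subsection{KP-II approximation}
Let $(\Lambda,\hat\eta)$ range over a compact subset of $\{\Re\Lambda>-\hat\beta_*(\hat a)\}\times\R$. Then $h\approx|k|$, and the above bounds on $\mathfrak m$ apply because $\hat\beta$ was arbitrary. The operator $\p_x$ is invertible in the weighted space. After the dilation $\hat x=\ep x$, consider on $L^2(e^{2\hat a\hat x}d\hat x)$ the operator
\[
\cA_\ep=\p_x(\cT^0)^{-1}\cT\p_x^{-1}=1+\big[\ep^2\p_x^2(\cT^0)^{-1}\big]\big[\ep^{-2}\p_x^{-1}(\cT-\cT^0)\p_x^{-1}\big].
\]
By \eqref{diff} and \eqref{small}, the second bracket equals $\ep^{-2}b_0+O(\ep^2)$ and converges in norm to $-3\Psi$. By Taylor expansion, the symbol of $\ep^{-4}\cT^0$ converges, locally uniformly in $\hat\xi=\xi/\ep$, to that of
\[
\cT^0_\KP=-2\Lambda\p+\p^2-\tfrac13\p^4+\hat\eta^2,\qquad\p=\p_{\hat x}.
\]
The symbol of the first bracket is at most $\mathfrak m\lesssim\ep^2+\langle\hat\xi\rangle^{-1}$, so it converges uniformly. Therefore, in operator norm,
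\[
\cA_\ep\to\cA_0=\p(\cT_\KP^0)^{-1}\cT_\KP\,\p^{-1},\qquad\cT_\KP=\cT_\KP^0-3\p\Psi\p .
\]
We have $|\cT^0|\gtrsim\ep^4$, and $\p g/\p(\eta^2)$ is bounded. Hence the convergence extends to a fixed complex neighborhood in $\hat\eta^2$, where all these operators are holomorphic in $(\Lambda,\hat\eta^2)$. The limit is a compact perturbation of the identity. It is described by the next lemma, proved in Appendix \ref{aC}.

\begin{lem}\label{kp}
For real $\hat\eta$ and $\Re\Lambda>-\hat\beta_*(\hat a)$, the operator $\cA_0$ is invertible unless $\Lambda=\Lambda_\KP(\pm\hat\eta)$. These characteristic values are simple for $\hat\eta\ne0$. At $\Lambda=\hat\eta=0$ the multiplicity is two and the kernel is one-dimensional.
\end{lem}

Away from these values, $\cA_\ep^{-1}$ is uniformly bounded. Since $\mathfrak m\lesssim1$, this gives \eqref{goal}.

The passage from $\la-L$ to $\cA_\ep$ uses only elimination and invertible holomorphic factors, and Jordan chains are smooth. It therefore preserves geometric and algebraic multiplicities. Near each characteristic value of $\cA_0$, a Lyapunov-Schmidt reduction gives holomorphic determinants $D_\ep(\Lambda,\hat\eta^2)$ that converge uniformly to $D_0$. By \cite{GS}, their zeros in $\Lambda$ are the characteristic values, counted with algebraic multiplicity. The reduction also shows that the kernels have dimension at most one. For $\hat\eta$ away from $0$, the simple zeros persist analytically and converge with all derivatives.

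Near the origin, the Weierstrass preparation theorem replaces $D_\ep$ by a polynomial
\[
\Lambda^2+2c_{1,\ep}(\hat\eta^2)\Lambda+c_{2,\ep}(\hat\eta^2).
\]
Its coefficients are holomorphic and converge uniformly. They are real for real $\hat\eta$, because $L(\eta)$ is a real operator. The kernel of $L(0)$ is spanned by $V_0$, which lies in the range of $L(0)$ since $\ell(V_0)=0$; here we use \eqref{ellL} and Lemma \ref{spec}(1). Thus $c_{1,\ep}(0)=c_{2,\ep}(0)=0$. As $c_{2,0}'(0)=1/3$, the roots are $\Lambda_\ep(\pm\hat\eta)$, where
\[
\Lambda_\ep(\hat\eta)=-c_{1,\ep}+i\hat\eta\sqrt{(c_{2,\ep}-c_{1,\ep}^2)/\hat\eta^2}.
\]
This function is holomorphic near $0$ and converges uniformly to $\Lambda_\KP$. This completes the proof of Proposition \ref{smallspec}.

\subsection{Proof of Theorem \ref{thmB}}
By the $C^2$ convergence, the even function $\Re\la(\eta)$ is strictly decreasing on $[0,\ep^2\hat\eta_1]$. Together with $\Lambda_\KP=i\hat\eta/\sqrt3-2\hat\eta^2/(3\sqrt3)+O(\hat\eta^3)$, this proves (1).

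For (2), we first show that $\|e^{tL}\|\le e^{C\ep^3t}$ for $t\geq0$. Let $\mu^2=k^2+\eta^2$, so that $|\Im\mu|\le a$. The flat extension operator has the symbol $\cosh(\mu(z+1))/\cosh\mu$, of modulus at most $1/\cos a$. By Lemma \ref{ell}(a) and (b), it differs from $\cE_\eta$ by $O(\ep^2)$ between the weighted $L^2$ spaces. With \eqref{Pi1}, this gives
\[
\|e^{ax}\Pi\|_{L^2}\le(1+C\ep^2)|\sqrt b\,u|_a+C\ep^3\|V\| .
\]
The last term of \eqref{id} is thus at most $2a(1+C\ep^2)\|V\|^2$, and $\Re E_m(LV,V)\le C\ep^3\|V\|^2$.

Now choose $\hat\beta<\hat\beta'<\hat\beta_*(\hat a)$ and $\hat\eta_0>0$ with $-\hat\beta'<\Re\Lambda_\KP(\hat\eta_0)<-\hat\beta$. Apply Proposition \ref{smallspec} with $\hat\beta'$ and a small $\delta$. For $|\eta|\le\ep^2\hat\eta_0$, Cauchy's formula bounds $P_\eta$ uniformly, and the maximum principle bounds $\ep^3(\la-L)^{-1}Q_\eta$ inside the excluded discs. For larger $|\eta|$ we have $Q_\eta=1$, and the discs do not meet the half-plane $\Re\la\ge-\hat\beta\ep^3$. The Gearhart-Pr\"uss theorem for the family $\ep^{-3}L(\eta)$ proves (2).

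For (3), apply Proposition \ref{smallspec} with $\hat a=1$ and some $\hat\beta'\in(\hat\beta,1/3)$. Fix $\ep$ and $a\in(0,a_*)$, and let $\beta=\min\{\beta_*(a),\hat\beta\ep^3\}$. Define $\eta_\beta>0$ by $\Re\la(\eta_\beta)=-\beta$. Since $\beta_*(a,\eta)>\beta$ for $\eta\ne0$, there is $\eta_0>\eta_\beta$ such that
\[
\Re\la(\eta)>-\min\{\beta_*(a,\eta),\hat\beta'\ep^3\}\qquad\text{for }|\eta|\le\eta_0 .
\]
Proposition \ref{decay} applies on $[-\eta_0,\eta_0]$ with $\Sigma'=\{(\la(\pm\eta),\eta)\}$, and on $\eta_0\le|\eta|\le R$ with $\Sigma'=\emptyset$. Large $|\eta|$ and the lower bound are covered by the proof of Theorem \ref{thmA}. \qed

\section{Stability and scattering in the unweighted space}\label{s5}

In this section the wave is fixed and $a=\kappa/2$. For $\eta\ne0$ we put on $Y_0$ the norm
\[
\|V\|_\sE^2=\gamma\|u\|_{L^2}^2+\|(N_\eta^0)^{1/2}\phi\|_{L^2}^2 .
\]
It is preserved by $e^{tL^0}$, and $\|V\|_\sE^2\approx E_1(V)$ uniformly in $\eta$. We also set
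\[
\|V\|_{\sE^s}=\|\langle D_x\rangle^sV\|_\sE,\qquad [V]_s^2=\inf_{\sigma\in\mathbb C}\big(\|V-\sigma V_0\|_{\sE^s}^2+\eta^2|\sigma|^2\big).
\]
Up to equivalence, the norms of $X_0$ and $\dot X$ are the $L^2(d\eta)$ norms of $\|\cdot\|_\sE$ and $[\,\cdot\,]_0$. These two fiber norms are uniformly equivalent when $\eta$ stays away from $0$.

\begin{prop}\label{bdd}
Under \emph{(S)}, we have $[e^{tL(\eta)}V]_0\le C[V]_0$ for all $t\in\R$ and $\eta\ne0$. For a single $\eta\ne0$, the bound only requires that $L(\eta)$ have no mode with $\Re\la\ge0$.
\end{prop}

The main step is the following estimate, which loses derivatives.

\begin{lem}\label{loss}
Under the same assumptions, let $R>0$, $0<|\eta|\le R$ and $V(t)=e^{tL(\eta)}V(0)$ with $[V(0)]_2\le1$. Then, uniformly in $\eta$,
\[
\sup_{t\ge0}\,[V(t)]_0+\|L^2V\|_{L^2(\R_+;Y^{-1}_-)}\lesssim1 .
\]
\end{lem}

\subsection{Proof of Proposition \ref{bdd}}
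The map $(u,\phi)(x)\mapsto(u,-\phi)(-x)$ anticommutes with $L$ and sends $V_0$ to $-V_0$. It is therefore enough to consider $t\ge0$. For $|\eta|\ge1$ we have $\|V\|_{-1,-}^2\lesssim\eta^{-2}E_p(V)$. So for $|\eta|\geq R$ with $R$ large, \eqref{virial} shows that $E_m(V(t))$ is nonincreasing.

Let $0<|\eta|\le R$, and let $V$ be as in Lemma \ref{loss}. We have $L(\eta)V_0=O(\eta^2)$ in every $Y^j_+$, and $\|L^2F\|_\sE\lesssim\|LF\|_{1,0}\lesssim\|F\|_{\sE^2}$ for every $F$. Hence $\|L^2V(0)\|_\sE\lesssim1$. We apply the integrated form of \eqref{virial} to the solution $L^2V$ and use the lemma. This gives
\begin{equation}\label{two}
[V(t)]_0+\|L^2V(t)\|_\sE\lesssim[V(0)]_2 .
\end{equation}

Next, the identities $u_x=r(LV)_1-N_\eta\phi$ and $\nu\phi_{xx}=\p_x(LV)_2-\nu'\phi_x+(\nu bu)_x$ give
\[
\|V\|_{\sE^{j+1}}\lesssim\|V\|_\sE+\|u_x\|_{H^j}+\|\phi_{xx}\|_{H^{j-1/2}}\lesssim\|LV\|_{\sE^j}+\|V\|_{\sE^{j+1/2}} .
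\]
Fix $\omega>\omega_0$. By interpolation, $(\omega^2-L^2)^{-1}$ is bounded from $\sE$ to $\sE^2$, uniformly in $\eta$. For $U=\sigma V_0+F$,
\[
(\omega^2-L^2)^{-1}U=\omega^{-2}\sigma V_0+(\omega^2-L^2)^{-1}(F+\omega^{-2}\sigma L^2V_0).
\]
Thus $V(0)=(\omega^2-L^2)^{-1}U$ satisfies $[V(0)]_2\lesssim[U]_0$. Since $e^{tL}U=(\omega^2-L^2)V(t)$, the proposition follows from \eqref{two}. \qed

\subsection{Proof of Lemma \ref{loss}}
We say that a quantity is \emph{controlled} in a space if its norm in $L^2(\R_+)$, with values in that space, is $O(1)$ uniformly in $\eta$. Write $V(0)=\sigma_0V_0+F$ with $|\eta\sigma_0|+\|F\|_{\sE^2}\lesssim1$.

\emph{Step 1: the free wave.} Let $V^f=(u^f,\phi^f)=e^{tL^0}F$. The functions $\sqrt\gamma\,u^f\mp i(N^0_\eta)^{1/2}\phi^f$ evolve by $e^{it\omega_\pm(D_x)}$. By Lemmas \ref{sym} and \ref{smooth}, $e^{\theta_-}u^f$ is controlled in $H^2$ and $e^{\theta_-}(\phi^f_x,\eta\phi^f,N_\eta^0\phi^f)$ is controlled in $H^{3/2}$. We have no such bound for $\phi^f$ itself, but \eqref{M} does not require it. We obtain that
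\begin{equation}\label{free}
LV^f\text{ and }\eta V^f\text{ are controlled in }Y^1_-,\qquad H:=MV^f\text{ is controlled in }Y^1_+ .
\end{equation}
The difference $W=V-V^f$ solves $\p_tW=LW+H$ with $W(0)=\sigma_0V_0$. By Lemma \ref{spec}(1), it takes values in $Y_a^1$.

\emph{Step 2: the forcing of the resonant modes.} Let $0<|\eta|\le\eta_1$, with $\eta_1$ small. By (S2) and \eqref{graph}, there is $V_1\in\bigcap_jY_a^j$ with $L(0)V_1=V_0$. Since $L(\eta)-L(0)=O(\eta^2)$, the Riesz projection on $\la(\pm\eta)$ has the form
\[
P_\eta=\ell_0(\cdot)e_0+\ell_1(\cdot)e_1,\qquad e_j=P_\eta V_j=V_j+O(\eta^2)\ \text{ in }Y_a^1 .
\]
At $\eta=0$ the form $\ell_1$ vanishes on the range of $L(0)$. After multiplying the form $\ell$ of \eqref{ell0} by a constant, we thus have $\ell_1=\ell+O(\eta^2)$ in the dual of $Y_a$.

By (S1) and Proposition \ref{decay} with $\beta=0$, the group decays exponentially on $Q_\eta Y_a^1$, uniformly in $\eta$. Since $Q_\eta W(0)=O(\eta^2\sigma_0)$, it follows that $Q_\eta W$ is controlled in $Y_a^1$.

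In the basis $(e_0,e_1)$, the matrix of $L$ is $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)+O(\eta^2)$. Its matrix $A$ in the basis $(e_0/\eta,e_1)$ is therefore $O(\eta)$. The eigenvalues of $A$ are at least $\la_1|\eta|$ apart, so its eigenprojections are bounded and
\begin{equation}\label{eA}
|e^{tA}|\lesssim e^{-\la_2\eta^2t/2}.
\end{equation}

The first cancellation is that the leading part of the forcing $\ell_1(H)$ is a time derivative. Let $q^f=\ell(V^f)$. By the second expression in \eqref{ell0}, $q^f$ is bounded and controlled. By \eqref{ellL},
\[
\ell(H)+\dot q^f=\ell(LV^f)=O(\eta^2\|V^f\|_{0,-}).
\]
With \eqref{free}, this shows that $\eta^{-1}(\ell_1(H)+\dot q^f)$ is controlled. Set $\sigma=\ell_0(W)$, $q=\ell_1(W)+q^f$ and $\mathbf z=(\eta\sigma,q)$. Then
\[
\dot{\mathbf z}-A\mathbf z=\big(\eta\,\ell_0(H),\ \ell_1(H)+\dot q^f\big)-A(0,q^f).
\]
The right-hand side is $\eta$ times a controlled function, and $|\mathbf z(0)|\lesssim1$. By \eqref{eA} and Young's inequality, $\mathbf z$ is bounded and $\eta\mathbf z$ is controlled. Returning to the equation, we find that
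\begin{equation}\label{mod}
|\eta\sigma|+|q|\lesssim1,\qquad \eta^2\sigma,\ \eta q,\ \dot q,\ \dot\sigma-q\ \text{ are controlled}.
\end{equation}
Consequently,
\begin{equation}\label{dec}
V=V^f+\sigma V_0+qV_1+W',\qquad W'\text{ controlled in }Y_a^1 .
\end{equation}

For $\eta_1\le|\eta|\le R$, or for a single $\eta\ne0$, we take $\sigma_0=0$ and $P_\eta=0$. Then \eqref{dec} holds with $\sigma=q=0$.

In all cases $L^2V_j=O(\eta^2)$, because $L(0)^2V_j=0$. So \eqref{free}, \eqref{mod} and \eqref{dec} show that $L^2V$ is controlled in $Y^{-1}_-$.

\emph{Step 3: the emitted radiation.} Let $\widetilde V=V-\sigma V_0$, so that $\widetilde V(0)=F$. With $\Gamma=M(0)V_1-V_0$, we have
\[
(\p_t-L^0)\widetilde V=q\Gamma+\Big\{H+MW'+\sigma L(\eta)V_0+(q-\dot\sigma)V_0+q\big(M(\eta)-M(0)\big)V_1\Big\}.
\]
The braces are controlled in $Y^0_+$, since $L(\eta)V_0$ and $(M(\eta)-M(0))V_1$ are $O(\eta^2)$ there. By Lemma \ref{smooth}, their contribution to $\widetilde V(t)$ is bounded in $\sE$.

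The function $q$ is not controlled, and we need a second cancellation. The vector $\Gamma$ is of Schwartz class. Since $N_0=N_0^0$, its first component is $(1-r)u_0-u_0=-ru_0$, which has mean zero by \eqref{V0}. Hence the components $\widehat\Gamma_\pm=\sqrt\gamma\,\widehat\Gamma_1\mp i\sqrt g\,\widehat\Gamma_2$ satisfy
\[
|\widehat\Gamma_\pm(\xi)|\lesssim(|\xi|+|\eta|)\langle\xi\rangle^{-2}\lesssim(|\omega_\pm|+|\eta|)\langle\xi\rangle^{-2}.
\]
The last inequality follows from $|\omega_\pm|\ge(1-\sqrt\gamma)|\xi|-|\eta|$. We use the factor $\omega_\pm$ to integrate by parts in time:
\[
\Big|\widehat\Gamma_\pm\int_0^te^{-it'\omega_\pm}q\,dt'\Big|\lesssim\langle\xi\rangle^{-2}\Big(\sup|q|+\Big|\int_0^te^{-it'\omega_\pm}\dot q\,dt'\Big|+\Big|\int_0^te^{-it'\omega_\pm}\eta q\,dt'\Big|\Big).
\]
The right-hand side is bounded in $L^2_\xi$, by the change of variables $\xi\mapsto\omega_\pm$, Plancherel's theorem and \eqref{mod}. Thus $\|\widetilde V(t)\|_\sE+|\eta\sigma(t)|\lesssim1$. \qed

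\subsection{Proof of Theorems \ref{thmC} and \ref{thmD}}
Theorem \ref{thmC}(1) follows from Proposition \ref{bdd} by integration in $\eta$.

\emph{Wave operators.} By symmetry we only consider $t\to+\infty$. Fix $\eta\ne0$ such that $L(\eta)$ has no mode with $\Re\la\ge0$. Both groups are bounded on $Y_0$, and both decay exponentially on $Y_a^1$. Moreover $M:Y_a^1\to Y_0$ is bounded. So for $F\in C_c^\infty$, the time derivatives of $e^{-tL}e^{tL^0}F$ and $e^{-tL^0}e^{tL}F$ are integrable in $Y_0$. By density, the strong limits
\[
\cW(\eta)=\lim_{t\to+\infty}e^{-tL}e^{tL^0},\qquad\cW(\eta)^{-1}=\lim_{t\to+\infty}e^{-tL^0}e^{tL}
\]
exist on $Y_0$ and are inverse to each other. They intertwine the groups, and $e^{tL}\cW(\eta)F-e^{tL^0}F\to0$.

By the Riemann-Lebesgue lemma, $e^{tL^0}F$ tends weakly to zero. Since
\[
[V]_0^2=\|V\|_\sE^2-\frac{|\langle V,V_0\rangle_\sE|^2}{\|V_0\|_\sE^2+\eta^2},
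\]
we get $[e^{tL}\cW(\eta)F]_0\to\|F\|_\sE$. Under (S), Proposition \ref{bdd} in both time directions gives $[\cW(\eta)F]_0\approx\|F\|_\sE$, uniformly in $\eta$. The family $\cW(\eta)$ is measurable as a strong limit, so it defines an isomorphism $\cW:X_0\to\dot X$. The convergence in $\dot X$ follows by dominated convergence in $\eta$.

It remains to return to the variables of \eqref{lin}. Let $\cJ_-$ be the translation to which $\cJ$ is asymptotic as $x\to-\infty$. By the exponential decay of the wave, $\cJ-\cJ_-$ is bounded from $Y_a^2$ to $Y_0$. Hence $(\cJ-\cJ_-)e^{tL^0}\to0$ strongly on each fiber, and so on $X_0$. The operator $\cW_+=\cJ^{-1}\cW\cJ_-$ has the properties stated in Theorem \ref{thmC}(2).

\emph{Linear growth.} Let $j(V)=\int_\R uu_0$, so that $j(V_0)>0$. For $0<|\eta|\le1$ we have $|j(V)|+|j(LV)|\lesssim\|V\|_\sE$ and $j(LV_0)=O(\eta^2)$. If $\|V(0)\|_\sE\le1$, Proposition \ref{bdd} gives $V(t)=\sigma(t)V_0+O(1)$ in $\sE$, with $|\eta\sigma|\lesssim1$. Then $|\frac d{dt}j(V)|\lesssim1$, so $|\sigma(t)|\lesssim1+|t|$. This proves the upper bound in Theorem \ref{thmC}(3).

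For the lower bound, take $F\in C_c^\infty$ with $\ell(F)=1$. By Proposition \ref{decay}, $e^{tL(0)}F=tV_0+O(1)$ in $Y_a$ for $t\ge0$. For fixed $t$, we have $e^{tL(\eta)}F\to e^{tL(0)}F$ in $Y_a$ as $\eta\to0$. Applying $j$ gives $\|e^{tL}\|_{B(X_0)}\ge ct-C$. For bounded $t$, the norm is bounded below by the group property.

\emph{Proof of Theorem \ref{thmD}.} The sufficiency has just been proved, and the last assertion follows from Lemma \ref{spec}(2). Conversely, suppose that the two groups are conjugate, and let $F\in C_c^\infty$. Then $e^{tL}F$ tends weakly to zero in $Y_0$. Let $P$ be the Riesz projection in $Y_a$ on the modes with $\Re\la\ge0$. By Proposition \ref{decay}, $e^{tL}(1-P)F\to0$ in $Y_a$. So $e^{tL}PF\to0$ as a distribution, and hence in the finite-dimensional space $PY_a$. This forces $PF=0$, and $P=0$ by density. \qed

\appendix

\section{The Dirichlet-Neumann operator in weighted spaces}\label{aA}

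\begin{proof}[Proof of Lemma \ref{ell}]
(a) For the unknown $\widetilde\Pi=e^\theta\Pi$, the real part of the associated form is
\[
\int_\cS|\nabla\widetilde\Pi|^2+(\eta^2\rho-\theta'^2)|\widetilde\Pi|^2 .
\]
It is coercive, because $\|\p_z\widetilde\Pi\|_{L^2}\ge\frac\pi2\|\widetilde\Pi\|_{L^2}$ when $\widetilde\Pi|_{z=0}=0$. The Lax-Milgram theorem applies, also for complex $\eta^2$ near $[0,\infty)$, with holomorphic dependence. Two weights $\theta_1,\theta_2$ are both larger than the weight $-\log(e^{-\theta_1}+e^{-\theta_2})$. Uniqueness for the latter shows that the solution does not depend on the weight. If $F$ denotes the source, differentiating in $x$ and using the equation gives
\begin{equation}\label{reg}
\|e^\theta\Pi\|_{H^{j+2}}\lesssim\|e^\theta F\|_{H^j},\qquad j\geq0 .
\end{equation}

(b) For $j\ge1$, subtract a lifting of $\phi$ supported near $z=0$. For $j=0$, let $\Pi$ solve (a) with a source $F\in e^\theta L^2$. Then $\int_\cS\Phi\bar F=-\int_\R\phi\,\p_z\bar\Pi|_{z=0}$, and we conclude by \eqref{reg} for the weight $-\theta$ and the trace theorem. The bound on $N_\eta$ follows from Green's formula for $s=1/2$, from the trace theorem for $s=3/2,5/2,\dots$, and by interpolation in between.

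(c) We have $\cE_\eta\phi-\cE^0_\eta\phi=\eta^2\Pi$, where $(-\Delta+\eta^2)\Pi=(1-\rho)\cE_\eta\phi$ with the boundary conditions of (a). Thus $K_\eta\phi=\p_z\Pi|_{z=0}$, and the bounds follow from (b), \eqref{reg} and the decay of $\rho-1$. In the same way, $-\Delta(\cE_\eta\phi-\cE_0\phi)=-\eta^2\rho\,\cE_\eta\phi$ gives the assertion on $N_\eta-N_0$.

(d) Let $\mathcal D(\phi)$ be the infimum of $\int_\cS e^{2ax}(|\nabla\Phi|^2+\eta^2|\Phi|^2)$ over all extensions $\Phi$ of $\phi$. By the Fourier transform,
\[
\mathcal D(\phi)\approx\int n\tanh n\,|\widehat{e^{ax}\phi}|^2\,d\xi\approx\|e^{ax}(\phi_x,\eta\phi)\|_{H^{-1/2}}^2 .
\]
If $\Phi^*$ is the minimizer, the Lax-Milgram estimate bounds $e^{ax}(\cE_\eta\phi-\Phi^*)$ in $H^1$ by $C\mathcal D(\phi)^{1/2}$. This proves the first equivalence. The bound on $N_\eta$ is Green's formula. The map $(x,z)\mapsto(\alpha(x),z)$ preserves $\mathcal D$ up to constants, since $\alpha(x)-x$ is bounded and $\alpha'\approx1$. Hence $\cJ$ is an isomorphism. The last assertion follows from the first equivalence when $\theta=ax$, and from (b) and the trace theorem when $|\eta|\ge1$.
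\end{proof}

\section{Properties of the flat flow}\label{aB}

\begin{proof}[Proof of Lemma \ref{sym}]
We use the expansion $T(Z)=\sum_{j\ge0}2/(Z+k_j^2)$, where $k_j=(j+\frac12)\pi$. It gives the signs of $T$ and $T'$.

Let $Z=k^2+\eta^2$, so that $\Re Z>-k_0^2$. By conjugation we may assume $\Im Z\ge0$. Term by term, $\Re T>0$, $\Im T\le0$, $\Im(ZT)\ge0$ and $|T(Z)|\le T(\Re Z)$. Hence $0\le\arg g\le\arg Z\le\pi$, and
\[
\Re\sqrt{-g}=|g|^{1/2}\sin(\tfrac12\arg g)\le|\Im\sqrt Z|\sqrt{T(\Re Z)} .
\]
Moreover $|Z|^2=n^4-4a^2\eta^2$ and $\Re Z=n^2-2a^2$. Therefore
\[
|\Im\sqrt Z|^2=\tfrac12(|Z|-\Re Z)\le a^2(1-\eta^2/n^2)=a^2|k|^2/n^2 ,
\]
which proves \eqref{symb}.

The function $a\sqrt{T(\eta^2-a^2)}$ is the $\ell^2$ norm of the positive, strictly convex functions $\sqrt2\,a(k_j^2+\eta^2-a^2)^{-1/2}$. It is therefore strictly convex. Finally, $0\le\frac d{ds}\sqrt{s\tanh s}\le\sqrt{\tanh s/s}\le1$ for $s>0$, because $s\sech^2s\le\tanh s$. This gives the bound on $\p_\xi\omega_\pm$.
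\end{proof}

\begin{proof}[Proof of Lemma \ref{smooth}]
The Laplace transform $\mathcal Lv$ of $v\in L^2(\R_+)$ is the Poisson integral of its boundary values. By the Hardy-Littlewood maximal theorem and Plancherel's theorem, the function $\omega\mapsto\sup_{\tau\ge0}|\mathcal Lv(\tau+i\omega)|$ has $L^2$ norm at most $C\|v\|_{L^2}$. The change of variables $\omega=\Im\mu(\xi)$ gives $\|\mathcal Lv\circ\mu\|_{L^2(I)}\lesssim\|v\|_{L^2}$. By Minkowski's inequality,
\[
\Big\|\int_0^\infty S(t)H(t)\,dt\Big\|_{L^2}\lesssim\|H\|_{L^1_xL^2_t}.
\]
The dual of this estimate for $\bar\mu$ is $\|S(t)F\|_{L^\infty_xL^2_t}\lesssim\|F\|_{L^2}$. These two bounds prove the lemma for $s=0$. The Leibniz rule and interpolation give the general case.
\end{proof}

\section{Modes of the linearized KP-II equation}\label{aC}

The explicit solutions below are classical, see \cite{APS,M2}. We include the argument because we need the whole half-plane.

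\begin{proof}[Proof of Lemma \ref{kp}]
In this proof we rescale by $x=\sqrt3\,\hat x/2$, $\la=16\Lambda/\sqrt3$, $\eta=4\hat\eta/3$ and $a=2\hat a/\sqrt3$. With $S=\sech^2x$, the equation $\cT_\KP\psi=0$ becomes
\begin{equation}\label{ode}
(\psi'''-4\psi'+12S\psi'+\la\psi)'=3\eta^2\psi ,
\end{equation}
and the half-plane becomes $\Re\la>-a(4-a^2)$, with $0<a<2$.

At infinity, the nonzero characteristic exponents solve $\la=4\mu-\mu^3+3\eta^2/\mu$. On the line $\Re\mu=-a$, the right-hand side has real part at most $-a(4-a^2)$. So no exponent lies on this line. Letting $\la\to+\infty$, we see that exactly one exponent $\mu$ satisfies $\Re\mu<-a$. The solutions that belong to the weighted space near $+\infty$ thus form a line. It is spanned by
\[
\psi=e^{\mu x}(C_\mu-\mu\tanh x-S),\qquad C_\mu=1+\tfrac14(\mu^2+\eta^2/\mu^2).
\]
Indeed, differentiation gives
\[
\psi'''-4\psi'+12S\psi'+\la\psi=3\eta^2\mu^{-1}e^{\mu x}(C_\mu-\mu\tanh x),
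\]
and the derivative of the right-hand side is $3\eta^2\psi$.

This solution belongs to the weighted space near $-\infty$ only if $C_\mu+\mu=0$, that is, $\mu^2(\mu+2)^2=-\eta^2$. Since $\Re\mu<0$, this forces $\mu=-1-\sqrt{1\pm i\eta}$. Then
\[
\la=-4\mu(\mu+1)(\mu+2)=\pm4i\eta\sqrt{1\pm i\eta},
\]
which corresponds to $\Lambda=\Lambda_\KP(\pm\hat\eta)$.

For $\eta=0$, the function $v=\psi'$ solves the linearized KdV problem $\la v=\p_x(4-\p_x^2-12S)v$. The kernel of this operator is spanned by $S'$, and its range is $\{v:\int Sv=0\}$. The operator sends $2S+xS'$ to $-8S'$, and $\int S(2S+xS')=\frac32\int S^2\ne0$. Hence the multiplicity of $0$ is two.

By \cite{GS}, the total multiplicity of the two values remains equal to two as $|\eta|$ increases, as long as they stay in the half-plane. For $\eta\ne0$ they are distinct and complex conjugate, so each of them is simple.
\end{proof}

\end{document}
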